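\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Stat}[2]{\medskip\noindent{\bf #1.}\enspace{\it #2}\medskip}

\begin{document}
\title{Coplanar surfaces of constant mean curvature 1\\ in hyperbolic space and spherical polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary.}\enspace
The Alexandrov embedded cmc-1 surfaces of genus zero in hyperbolic space whose $n$ catenoid cousin ends lie on a circle at infinity are classified for every $n\ge3$: they correspond bijectively to the spherical $n$-gons that have sides shorter than $\pi$ and contain no hemisphere. The polygon is read off from a dual surface in de Sitter space. It follows that the moduli space is a connected manifold of dimension $2n-3$. The possible growths of the ends are determined, and the known lower bounds for the total curvature in genus zero are found to be sharp for every number of ends.

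\section{Introduction}

Our purpose is to solve the period problem for a whole class of surfaces of constant mean curvature 1 (cmc-1) in hyperbolic space, with any number of ends.

Locally, these surfaces are well understood. Bryant \cite{Br} represented them by holomorphic null curves, and Umehara and Yamada \cite{UYd} obtained a dual surface by inverting the null curve. Hertrich-Jeromin, Musso and Nicolodi \cite{HMN} explained both constructions by transformations of isothermic surfaces, and left the global theory for later work. The obstacle is that the periods are the monodromy of a linear differential equation, which has to be unitary. This monodromy can be computed when the equation reduces to the hypergeometric one. That led to the classification of trinoids \cite{UY3,BPS,Da} and to highly symmetric examples \cite{UY,RUY}; further examples were found by gluing \cite{PP}. Collin, Hauswirth and Rosenberg \cite{CHR} proved that all ends of a properly embedded cmc-1 surface of finite topology, other than a horosphere, are asymptotic to catenoid cousins. But for four or more ends no classification seems to be known.

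In Euclidean space much more is known about Alexandrov embedded surfaces of genus zero with coplanar ends. Cos\'{\i}n and Ros \cite{CR} classified the minimal ones by immersed planar polygons, and Gro\ss e-Brauckmann, Kusner and Sullivan \cite{GKS} classified those of non-zero constant mean curvature by spherical polygonal metrics. Both papers exhibit a conjugate surface as a graph over the polygon, obtain uniqueness from a maximum principle, and obtain existence by a continuity method. We take this plan from them. The place of the conjugate surface is taken by a spacelike surface in de Sitter space, built from the dual null curve. A new feature is that not every polygon occurs: a hemisphere inside the polygon is an obstruction, and we prove that it is the only one.

In section 2 we fix the notation and describe the ends. In section 3 we attach a spherical polygon to every coplanar Alexandrov embedded cmc-1 surface of genus zero with $n$ catenoid cousin ends. Its sides measure the growths of the ends.

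In section 4 we prove the main theorem: {\it this is a bijection onto the spherical $n$-gons with sides shorter than $\pi$ that contain no hemisphere.} For $n=3$ one recovers the Alexandrov embedded trinoids of \cite{Da}. We then show that the monodromy gives local coordinates on the space of all nearby surfaces, coplanar or not, and we solve the existence problem for prescribed growths.

Two questions are not answered here. We do not decide which of the surfaces are embedded, and we do not classify those whose ends are not coplanar.

All computations are carried out in

\section{The spinor form}

of Bryant's representation (cf.\ \cite{BPS}). Minkowski space is the space of hermitian $2\times2$ matrices $X=X_0+\vec X$, with $X_0=\frac12\tr X$ and $\langle X,X\rangle=-\det X=|\vec X|^2-X_0^2$. It contains hyperbolic space $H^3=\{\langle X,X\rangle=-1,\ X_0>0\}$, de Sitter space $S^3_1=\{\langle X,X\rangle=1\}$, and the unit sphere $S^2=S^3_1\cap\{X_0=0\}$. We put
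$$J=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad h(X)=\tfrac12\tr(JX).$$
On $H^3$, the function $h$ is the hyperbolic sine of the signed distance from the plane $\Pi$ of real matrices. We say that $X$ is above $\Pi$ if $h(X)>0$.

For $\tau\in\C^2$ let $N(\tau)$ be the nilpotent map $v\mapsto\det(\tau,v)\,\tau$. By \cite{Br}, the conformal cmc-1 immersions are locally the maps $f=FF^*$, where $F$ is holomorphic with values in $SL(2,\C)$ and
\begin{equation}\label{ode}
F'=N(\tau)F,\qquad \tau\neq0 .
\end{equation}
The surface determines $F$ up to a constant right factor in $SU(2)$. With $\sigma=F^{-1}\tau$ one has $F^{-1}F'=N(\sigma)$ and $\sigma'=F^{-1}\tau'$. The hyperbolic and secondary Gauss maps are $G=\tau_1/\tau_2$ and $g=\sigma_1/\sigma_2$. Put $\rho=|\sigma|^2$ and $Q=\det(\tau,\tau')=\det(\sigma,\sigma')$, so that $Q\,dz^2$ is the Hopf differential. Then
\begin{equation}\label{basic}
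\begin{gathered}
\langle df,df\rangle=\rho^2|dz|^2,\qquad \Delta\log\rho=4|Q|^2/\rho^2,\qquad f+\nu=2\tau\tau^*/\rho,\\
G'=-Q/\tau_2^2,\qquad g'=-Q/\sigma_2^2 .
\end{gathered}
\end{equation}
Here $\nu$ is the unit normal in the direction of the mean curvature vector, and $\Delta$ is the Laplacian in $z=x+iy$.

\Stat{Definition ($n$-noid)}{A cmc-1 immersion $f$ of $M=\C P^1\setminus\{p_1,\dots,p_n\}$, $n\ge3$, is an $n$-noid if $N(\tau)\,dz=f_zf^{-1}dz$ and $Q\,dz^2$ have poles of order exactly two at every $p_j$. It is coplanar if the limit points $G(p_j)$ of its ends lie on a circle at infinity. It is Alexandrov embedded if it extends to a proper immersion of a connected 3-manifold $\Omega$ with boundary $M$, into which $\nu$ points.}

\noindent
The condition on the poles says that the ends are regular, embedded, and asymptotic to ends of catenoid cousins \cite{UY,ST}. By \cite{CHR}, every properly embedded cmc-1 surface of genus zero with $n\ge3$ ends is an Alexandrov embedded $n$-noid. We always use a coordinate in which $\infty$ is not an end, so that
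\begin{equation}\label{tau}
\tau=\sum_{j=1}^n\frac{u_j}{z-p_j},\qquad u_j\in\C^2\setminus\{0\}.
\end{equation}

Consider an end at $z=0$, where $\tau=u/z+v+O(z)$ and $a=\det(u,v)\ne0$. We have $\tau''=(Q'/Q)\tau'+q\tau$ with a function $q=O(1/z)$, and \eqref{ode} gives $\sigma''=(Q'/Q)\sigma'+(q-Q)\sigma$. This equation has a regular singularity with exponents
$$\beta_\pm=\tfrac12(-1\pm\theta),\qquad \theta^2=1-4a,\qquad \beta_\pm(\beta_\pm+1)=-a .$$
The monodromy of an $n$-noid is unitary, so $\theta$ is real and non-zero, and we take $\theta>0$. The number $\alpha=1-\theta$ is the {\it growth} of the end. The local monodromy has eigenvalues $e^{\pm i\pi\alpha}$.

Suppose that $0<\theta<1$. After a constant right factor, $\sigma=(z^{\beta_+}s_+,\,z^{\beta_-}s_-)^t$ with holomorphic $s_\pm\ne0$. The formula $F=(\tau,\tau')(\sigma,\sigma')^{-1}$ then gives the {\it normal form}
\begin{equation}\label{normal}
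F=(z^{\beta_-}Z_-,\ z^{\beta_+}Z_+),\quad Z_\pm(0)=k_\pm(\beta_\pm+1)u,\quad Z_\pm'(0)\equiv k_\pm\beta_\pm v \bmod u ,
\end{equation}
with holomorphic $Z_\pm$ and $k_+k_-a\theta=1$. If $\tau$ is real on the real axis, we choose $s_\pm$ and $Z_\pm$ real there. If the local monodromy is unitary, its eigenvectors are orthogonal, so the right factor can be taken in $SU(2)$.

For a coplanar surface the normal $J$ of the plane $\Pi$ is distinguished. Moving it by the dual null curve produces

\section{The dual surface and its polygon}

Let $\cH$ be the upper half plane. We call data $(p,\tau)$ as in \eqref{tau} {\it admissible} if
\begin{itemize}
\item the $p_j$ are real and in cyclic order, and the $u_j$ are real;
\item the spinor $\tau\sqrt{dz}$ has no zero on $\C P^1$;
\item $\im G<0$ on $\cH$;
\item $a_j<\frac14$ at every end.
\end{itemize}
This is an open condition on real data, since the second and third items say that $G$ has degree $n-1$, with real interlacing zeros and poles, and decreases. Such a $G$ has no real critical points. Hence $Q>0$ on the real axis and $0<\alpha_j<1$. We write $I_k$ for the real interval from $p_{k-1}$ to $p_k$, with indices modulo $n$.

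\subsection{The dual surface in de Sitter space}

For admissible data and a solution $F$ of \eqref{ode} on $\cH$, define\footnote{Up to a fixed isometry this is $F^{-1}J(F^{-1})^*$. For the representation of spacelike cmc-1 surfaces in de Sitter space by null curves, see \cite{AA,Fu}.}
$$\hat f=F^*JF:\ \cH\to S^3_1,\qquad L=2(1-\sigma\sigma^*/\rho),\qquad w=-\frac{\tau^*J\tau}{\rho}=-\frac{2|\tau_2|^2\im G}{\rho}.$$
Then $w>0$ on $\cH$, the vector $L$ is null with $L_0=1$, and $\hat f_0=h(f)$. We abbreviate $h(f)$ to $h$.

We have $\hat f_z=\hat fN(\sigma)$ and $\hat f_{z\bar z}=N(\sigma)^*\hat fN(\sigma)$. At a given point a factor in $SU(2)$ makes $\sigma=(\sqrt\rho,0)^t$. Then $N(\sigma)=\rho E_{12}$, $L=2E_{22}$ and $\hat f_{11}=-w$, where $E_{kl}$ are the elementary matrices. One reads off
\begin{equation}\label{dual}
\langle d\hat f,d\hat f\rangle=w^2\rho^2|dz|^2,\quad \langle\hat f,L\rangle=w,\quad \langle d\hat f,L\rangle=0,\quad \Delta\hat f=-2w\rho^2L .
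\end{equation}
So $\hat f$ is a spacelike immersion with future unit normal $\hat\nu=L/w-\hat f$, and its shape operator $S=d\hat\nu$ has trace $-2$. The trace free part $S+1=d(L/w)$ vanishes on no open set, because $g$ is not constant.

On the real axis $w=0$, and in the same frame $\hat f_{12}=i$. Therefore
\begin{equation}\label{bdry}
\hat f=B_k+y\rho L+O(y^2)\quad\text{near }I_k,
\end{equation}
with a constant $B_k\in S^3_1$.

At an end put $z-p_j=re^{i\varphi}$ and use \eqref{normal}. Since $Z^*J\tilde Z=i\det(\bar Z,\tilde Z)$, we obtain
\begin{equation}\label{end}
\begin{gathered}
\hat f_{11}=c_-r^{-\theta}\sin\varphi\,(1+O(r)),\qquad \hat f_{22}=c_+r^{\theta}\sin\varphi\,(1+O(r)),\\
\hat f_{12}=ie^{i\theta\varphi}\,(\cos\varphi-i\gamma\sin\varphi+O(r)).
\end{gathered}
\end{equation}
Here $c_\pm=2k_\pm^2a^2>0$ and $\gamma=(1+\theta^2)/2\theta>1$. The error terms are smooth functions of $(r,\varphi)$ that vanish at $r=0$. In particular $\langle B_j,B_{j+1}\rangle=\cos\pi\alpha_j$.

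Across $I_k$, the solution $F$ continues as $\overline{F(\bar z)}\,JB_k$. We call $(p,\tau,F)$ {\it closed} if all $B_k$ lie in $S^2$, and then we write $A_k$ for $B_k$. In this case the matrices $JA_k$ are unitary, so $f$ extends to an $n$-noid with $f(\bar z)=\overline{f(z)}$. Moreover, $h$ is superharmonic by \eqref{dual}, vanishes on the $I_k$, and is positive near the ends by \eqref{end}. Hence $h>0$ on $\cH$.

\subsection{Alexandrov embedded $n$-noids}

Let $f$ be Alexandrov embedded, with all limit points on $\partial\Pi$. Then $f(\Omega)$ accumulates at no other ideal point. Otherwise a small horoball at such a point would lift to $\Omega$. Enlarging it until it first touches $M$, we would find by the maximum principle that $M$ is a horosphere.

Consequently every plane ultraparallel to $\Pi$ cuts a compact cap from $\Omega$. So Alexandrov's reflection method \cite{Al} (cf.\ \cite{LR,CR}) applies, from both sides, to the planes orthogonal to any geodesic perpendicular to $\Pi$. It cannot stop before reaching $\Pi$, because $M$ is not compact. It gives two conclusions.
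\begin{itemize}
\item The reflection in $\Pi$ lifts to an involution of $\Omega$ with fixed set $f^{-1}(\Pi)$.
\item At a point of $M$ above $\Pi$, we have $\langle-\nu,m\rangle\ge0$ for the upward unit normal $m$ of every plane through that point that is ultraparallel to $\Pi$.
\end{itemize}
The vectors $m$ in question are the unit vectors with $dh(m)>1$. As $|dh|^2=1+h^2$, the second conclusion says that $dh(-\nu)\ge h$. By \eqref{basic},
\begin{equation}\label{graph}
dh(-\nu)=h+w ,
\end{equation}
so it says that $\im G\le0$ above $\Pi$.

We may assume that the involution is $z\mapsto\bar z$. Then $N(\tau)$ is real on the real axis, so $\tau$ is real or imaginary there. After the half turn ${\rm diag}(i,-i)$, if necessary, $\tau$ is real. Now $h_y=\rho>0$ on the real axis, so $\cH$ is the half above $\Pi$. As $G$ is an open map, $\im G<0$ on $\cH$. As the $G(p_j)$ are real, all $p_j$ are real. So the data are admissible and closed.

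Conversely, let closed data be given. By \eqref{graph}, the upper half of the surface is transversal to the geodesics perpendicular to $\Pi$, and $-\nu$ points upwards. The function $h+w$ has positive normal derivative on the real axis, so the orthogonal projection of $M$ to $\Pi$ has a fold there. Thus the geodesic segments from $f(z)$ to $f(\bar z)$ form an immersed 3-manifold with boundary $M$, into which $\nu$ points. It is proper, since both end points tend to $G(p_j)$ as $z\to p_j$. We have proved the following.

\Stat{Lemma (reflection)}{Up to isometries, the coplanar Alexandrov embedded $n$-noids are exactly the surfaces given by closed admissible data.}

\noindent
From now on such a surface comes with a choice of its upper half, and its ends are labelled in their order along the boundary of that half. {\it Congruent} means related by an element of $SL(2,\R)$ and a change of coordinate that preserves the labels.\footnote{The plane $\Pi$ is unique: reflections in two such planes would both induce the anticonformal involution that fixes all $p_j$, so their product would fix the surface pointwise. Forgetting the half and the labels therefore corresponds to forgetting the labels of the polygon below.}

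\subsection{The polygon}

\Stat{Definition (spherical polygon)}{A spherical $n$-gon is a closed disc with a metric of curvature 1 whose boundary consists of $n$ labelled geodesic sides. These meet at $n$ vertices in arbitrary positive angles.}

\noindent
A polygon is immersed in $S^2$ by its developing map, but need not be embedded.

Take closed data and write
$$\hat f=\tan s+\frac{\xi}{\cos s},\qquad \xi:\cH\to S^2,\qquad \tan s=h .$$
In these coordinates the metric of $S^3_1$ is $(-ds^2+|d\xi|^2)/\cos^2s$. As $\hat f$ is spacelike, $\xi$ is a local diffeomorphism, and $|\nabla s|<1$ in the metric $|d\xi|^2$. We determine the completion $\hat P$ of $(\cH,|d\xi|^2)$.

Along $I_k$, the vector $\vec L$ moves on the great circle $A_k^\perp$ with non-zero speed, because $Q\ne0$. By \eqref{bdry}, the map $\xi$, written in geodesic polar coordinates about $A_k$, is a local diffeomorphism up to the boundary. So a neighbourhood of a compact part of $I_k$ becomes a sector with vertex $A_k$.

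At the end $p_j$ we use the normal form. We take polar coordinates $(\vartheta,\psi)$ about the pole $e_j={\rm diag}(1,-1)$:
$$\psi=-\arg(\hat f_{12}/i),\qquad \cot\vartheta=\frac{\hat f_{11}-\hat f_{22}}{2|\hat f_{12}|}.$$
At $r=0$ we have $\psi_\varphi=\gamma/(\cos^2\varphi+\gamma^2\sin^2\varphi)-\theta\ge1/\gamma-\theta>0$. Hence $(r,\psi)$ are coordinates on a small half disc, with $0<\psi<\pi\alpha_j$. For fixed $\psi$, the function $\cot\vartheta$ is positive and tends to $\infty$ as $r\to0$. It is monotone in $r$, because $\xi$ is a local diffeomorphism. So $\xi$ maps the half disc diffeomorphically into the triangle
$$T_j=\{0<\psi<\pi\alpha_j,\ \vartheta<\pi/2\}.$$
The image is the part of $T_j$ between the apex $e_j$ and a curve from $A_j$ to $A_{j+1}$. Furthermore,
\begin{equation}\label{apex}
h=\cot\vartheta\cdot\big(b(\psi)+o(1)\big)\qquad\text{as }\vartheta\to0,
\end{equation}
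uniformly in $\psi$, where $b=|\cos\varphi-i\gamma\sin\varphi|\ge1$ is a function of $\psi$ that depends only on $\alpha_j$.

Thus $\hat P$ is a spherical $2n$-gon with vertices $A_1,e_1,\dots,A_n,e_n$. Its sides, which we call {\it legs}, have length $\pi/2$. Its angle at the {\it apex} $e_j$ is $\pi\alpha_j<\pi$. The function $s$ extends to $\hat P$ with Lipschitz constant 1, and $s(A_k)=0$, $s(e_j)=\pi/2$. So on each leg, $s$ is the distance from the end point $A_k$.

Next we show that all of $T_j$ lies in $\hat P$. Let $T_j(d)$ be the convex triangle with apex $e_j$ whose legs have length $d$. Let $d\le\pi/2$ be maximal such that its interior lifts to $\hat P$. Suppose that its open base contains a boundary point $B$ of $\hat P$.
\begin{itemize}
\item $B$ is not a vertex $A_k$, because $s(e_j)-s(B)<\pi/2$ by $|\nabla s|<1$.
\item $B$ is not an apex, because the angles there are less than $\pi$.
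\item If $B$ is an inner point of a leg, this leg is tangent to the base and cannot end on the open base. So it contains both end points of the base. These are inner points of two different legs, or two different vertices $A_k$, and either is impossible.
\end{itemize}
Hence the open base lies in the interior of $\hat P$, and $d=\pi/2$.

The bases of two of these triangles do not meet except at common vertices. Indeed, a base that entered $T_j$ would have to meet the base of $T_j$ twice, at a distance less than $\pi$; and two bases can coincide only if $n=2$. Removing all the $T_j$ from $\hat P$ therefore leaves a spherical $n$-gon $P$, with vertices $A_k$ and sides of length $\pi\alpha_j$.

Finally, suppose that $P$ contains an open hemisphere with centre $\xi_0$. The function
$$\langle\hat f,1+\xi_0\rangle=\frac{\langle\xi,\xi_0\rangle-\sin s}{\cos s}$$
is subharmonic by \eqref{dual}, since $\langle L,1+\xi_0\rangle\le0$. It is positive at the centre and non-positive on the boundary of the hemisphere. This is impossible, and we arrive at the following.

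\Stat{Lemma (polygon)}{Closed data determine a spherical $n$-gon $P$, with sides $\pi\alpha_j<\pi$, that contains no open hemisphere. The dual surface is the graph of a function $s$ over the polygon $\hat P=P\cup T_1\cup\dots\cup T_n$. The polygon $\hat P$ and the boundary values of $s$ depend only on $P$.}

\subsection{Triangulations}

Call a spherical triangle {\it small} if it is convex and lies in an open hemisphere. Equivalently, its sides satisfy the strict triangle inequalities and have sum less than $2\pi$.

Let $P$ be a polygon with sides shorter than $\pi$ that contains no open hemisphere. Let $AB$ be a side, and let $W\subset S^2$ be the open hemisphere on its inner side. Call $C\in W$ {\it free} if the open triangle $ABC$ lifts to $P$ along $AB$. The closed triangle then maps into $P$ as well. The free points form a non-empty closed subset of $W$. It is not all of $W$, for then $W$ would lift.

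We claim that some closed free triangle contains a vertex other than $A$ and $B$. Suppose not, and take $C$ on the boundary of the free set. Then $AC$ or $BC$ meets $\partial P$ away from the base. If this happens at an inner point of the edge, the edge is tangent to a side of $P$. That side cannot end on the edge away from the base, so it contains the whole edge. In any case $C$ is an inner point of a side $\Gamma$.

The great circle of $\Gamma$ meets $W$ in an arc of length $\pi$. So $\Gamma$ has an end point $C^*$ with $CC^*\subset W$. Move $C$ along $\Gamma$ towards $C^*$. At every stage, each of the edges $AC$, $BC$ either lies in $\Gamma$, or runs through the interior of $P$ and is transversal to $\Gamma$. Hence freeness is an open condition along the way, as well as a closed one. So the vertex $C^*$ is free, a contradiction.

The claim shows that $P$ has at least three vertices, and that there is a free triangle whose third corner is a vertex. For a minimal such triangle, each of the other two edges is a side or a diagonal of $P$. Cutting it off and using induction, we obtain

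\Stat{Lemma (triangulation)}{A spherical polygon with sides shorter than $\pi$ that contains no open hemisphere can be cut by diagonals into small triangles.}

\noindent
Let $\cP_n$ be the set of labelled $n$-gons, up to isometry, that can be cut in this way. For each combinatorial triangulation $T$, the admitted lengths of the $2n-3$ edges form a convex open set $\Delta_T\subset\R^{2n-3}$. Diagonals persist under small changes of these lengths, so the $\Delta_T$ are the charts of a real analytic manifold. It is Hausdorff, since convergence in a chart implies bi-Lipschitz convergence. Every chart contains the small regular $n$-gons. Therefore {\it $\cP_n$ is connected}.

\section{Classification of coplanar $n$-noids}

\subsection{Uniqueness}

Suppose that two sets of closed data have the same polygon. The map $\xi$ has the same orientation behaviour for all data, by \eqref{end}. So after a factor in $SU(2)$ the developing maps agree, and the dual surfaces $\hat f_1,\hat f_2$ are graphs of functions $s_1,s_2$ over the same $\hat P$, equal on the boundary. We compare them by maximizing their Lorentzian distance, a device familiar from general relativity (cf.\ \cite{BF}).

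Assume that $s_2>s_1$ somewhere. Consider the geodesic segments in $\hat P$, from a point $\xi_1$ to a point $\xi_2$, whose length $\ell\ge0$ satisfies
$$\ell<t:=s_2(\xi_2)-s_1(\xi_1).$$
Such a segment does not meet $\partial\hat P$, because the $s_i$ have Lipschitz constant 1 and agree there. For such segments
$$D:=\langle\hat f_1(\xi_1),\hat f_2(\xi_2)\rangle=1+\frac{\cos\ell-\cos t}{\cos s_1(\xi_1)\cos s_2(\xi_2)}>1 .$$
Put $\delta=|s_1-s_2|(\xi_2)$. Then $t-\ell\le\delta$ and $\sin t\le\cos s_1(\xi_1)$, so that
$$D-1\le\delta/\cos s_2(\xi_2).$$
If either end point of the segment tends to an apex, then $\xi_2$ does, and this bound tends to 0 by \eqref{apex}. Hence $D$ attains a maximum $\cosh d>1$ at a pair of interior points. It is a local maximum of $D$ as a function of two independent points.

At this pair, $\hat f_2=\cosh d\,\hat f_1+\sinh d\,\hat\nu_1$, and the two tangent planes coincide. The Hessian of $D$ is negative semidefinite, and its mixed block is invertible. So its block in $\xi_1$, which is $-(\cosh d+\sinh d\,S_1)$, is negative definite. Writing $-1\pm\kappa$ for the eigenvalues of $S_1$, this means $e^{-d}\pm\kappa\sinh d>0$.

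Therefore the parallel surface $\Sigma=\cosh d\,\hat f_1+\sinh d\,\hat\nu_1$ is immersed near $\xi_1$. Its shape operator has trace
$$\sum_\pm\frac{-e^{-d}\pm\kappa\cosh d}{e^{-d}\pm\kappa\sinh d}=-2-\frac{2\kappa^2e^d\sinh d}{e^{-2d}-\kappa^2\sinh^2d}\le-2 .$$
As $D\le\cosh d$, the surface $\hat f_2$ touches $\Sigma$ from the past, and its shape operator has trace $-2$. By Hopf's maximum principle the two surfaces coincide near the point of contact. Then $\kappa=0$ on an open set, which we have excluded.

So $s_1=s_2$. The two conformal parametrizations of this graph differ by a M\"obius transformation of $\cH$, and we may assume $F_1^*JF_1=F_2^*JF_2$. Then $F_2F_1^{-1}$ is holomorphic with values in $SL(2,\R)$, hence constant.

\Stat{Lemma (uniqueness)}{Coplanar Alexandrov embedded $n$-noids with the same polygon are congruent.}

\subsection{Deformations}

The triples $(p,\tau,F)$ with admissible data, closed or not, form a manifold of dimension $3n+6$. The map $B=(B_1,\dots,B_n)$ sends it to $(S^3_1)^n$, which has dimension $3n$. This map is invariant under real M\"obius transformations of $z$ and under the left action of $SL(2,\R)$. We show that these six directions span the kernel of its differential.

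Consider a variation with $\dot B_k=0$ for all $k$, and put $Y=\dot FF^{-1}$. Then $Y^*J+JY=0$ on the $I_k$, so $Y$ is real there. With $N=N(\tau)$ we have $Y'=\dot N+[N,Y]$, and this gives $\det(\tau,Y'\tau)=0$.

We identify a trace free matrix with the quadratic polynomial that describes its infinitesimal M\"obius action, and put $V=Y(G)$. The last identity says that $Y'(G)=0$. So the derivative of $V$ with respect to $G$ equals the derivative of the polynomial $Y$, evaluated at $G$. In particular $V_G$ is holomorphic even at the critical points of $G$. The function
$$U=\re V_G-\frac{\im V}{\im G}$$
is therefore smooth on $\cH$. It is half the divergence of $V$ in the Poincar\'e metric, so it is invariant under $SL(2,\R)$. Since $\im V$ is harmonic,
$$\Delta U=\frac{2|G'|^2}{(\im G)^2}\,U .$$
On the $I_k$, the map $G$ is a local coordinate and $V$ is real. So $U$ tends to 0 there.

The same holds at the ends, once we know that $V$ is holomorphic at $p_j$. As $G$ is the image of $g$ under the M\"obius transformation $F$, and $N(G)=0$, we have
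$$V=\dot G-G'\dot g/g' .$$
Now $\dot\theta_j=0$, because $\langle B_j,B_{j+1}\rangle=\cos\pi\alpha_j$. Write $F$ as the normal form \eqref{normal} times a constant matrix, which we may assume to be the identity at the start of the variation. The variation of this matrix fixes $B_j$ and $B_{j+1}$, so it is diagonal. Thus, to first order, $g$ keeps the form $(z-p_j)^{\theta_j}$ times a holomorphic non-zero function. It follows that $\dot g/g'$, and hence $V$, is holomorphic at $p_j$.

By the maximum principle $U=0$. This means that $\im V/\im G$ is locally a function of $\re G$ alone, so $V$ is a real quadratic polynomial in $G$. Subtracting an element of $\mathfrak{sl}(2,\R)$ from the variation, we get $V=0$. The polynomial $Y$ then has a double root at $G$, that is, $Y=cN$ with a function $c$. This function is holomorphic away from the ends and real on the real axis. From $\dot N=(cN)'$ we get $\dot G=cG'$, so $c$ is holomorphic at the ends too. Hence $c\,\partial_z$ is a real M\"obius vector field, and $\dot F=cF'$. We have proved

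\Stat{Lemma (deformation)}{The map $B$ is a submersion. Its kernel consists of the infinitesimal changes of coordinate and the infinitesimal motions in $SL(2,\R)$.}

\noindent
The polygon depends continuously on closed data. Indeed, $P$ lies in the image of the compact set obtained by removing small half discs about the ends from $\overline\cH$, and their radius can be chosen locally uniformly. On this set $\xi$ is a local diffeomorphism, in polar coordinates near the $I_k$, and it depends smoothly on the data. So the triangles of a triangulation of $P$ lift for nearby data, with the new points $A_k$ as vertices.

By the lemma, the $A_k$ can be moved arbitrarily in $S^2$. Thus {\it the polygons of $n$-noids form an open subset of $\cP_n$.}

\subsection{Compactness}

Now take a sequence of closed data whose polygons converge in $\cP_n$. We suppress the index, and pass to subsequences freely. There are constants $C,\delta>0$ such that the following hold along the sequence.
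\begin{itemize}
\item[(a)] $h\le C$ over $P$. The part of $T_j$ where $h>R$ lies in a ball about $e_j$ whose radius tends to 0 as $R\to\infty$, uniformly along the sequence.
\item[(b)] Different vertices $A_k$ have distance at least $\delta$ in $\hat P$. The distance from $e_j$ to any $A_k$ with $k\ne j,j+1$ is at least $\pi/2+\delta$.
\end{itemize}
For (a), note that $s$ is at most the distance to the nearest $A_k$, and that every point of a small triangle is closer than $\pi/2$ to one of its corners. For (b), note that a path from $e_j$ to such an $A_k$ crosses the base of $T_j$.

Choose any coordinate $z$ on $\cH$ for each member of the sequence. We may assume that the ends converge to the points of a finite set $Z$. Call $I_k$ {\it visible} if it contains a fixed interval along the sequence.

We have $\rho\sim|z-p_j|^{-1-\theta_j}$ at the ends and $\rho\sim|z|^{-2}$ at infinity. So \eqref{basic} gives
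$$\log\rho=\log\Lambda+\frac1{2\pi}\int\log\frac{|z-\zeta|}{1+|\zeta|}\,d\mu(\zeta),\qquad
\mu=\frac{4|Q|^2}{\rho^2}\,dx\,dy-2\pi\sum_j(1+\theta_j)\delta_{p_j},$$
with a constant $\Lambda>0$. The measure $\mu$ has total mass $-4\pi$, and hence total variation at most $8\pi n$. So we may assume that $\log(\rho/\Lambda)$ converges in $L^1_{\rm loc}$. It is locally bounded above away from $Z$. Therefore the holomorphic maps $\sigma/\sqrt\Lambda$ converge locally uniformly away from $Z$, to a limit that is not identically zero.

\medskip
{\it If $\Lambda\to0$, at most one interval is visible.} Otherwise join two visible intervals by a fixed path in $\overline\cH\setminus Z$. Its length in $H^3$ tends to 0. As $\hat f_z=\hat fN(\sigma)$, its length in $\hat P$ tends to 0 as well. This contradicts (b).

\medskip
{\it If $\Lambda\to\infty$, there is a $j$ such that only $I_j$ and $I_{j+1}$ can be visible.} In a visible $I_k$ choose a compact interval $I$ that avoids $Z$ and the zeros of the limit of $\sigma/\sqrt\Lambda$. Fix a large $R$. For $x\in I$ and $0\le t\le R$, the equation $F^{-1}F'=N(\sigma)$ gives
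$$F\big(x+it/\rho(x)\big)=F(x)\big(1+itN(\sigma(x))/\rho(x)+o(1)\big),$$
and so
$$\hat f\big(x+it/\rho(x)\big)=A_k+tL(x)+o(1).$$
Both estimates are uniform, and hold with one derivative in $t$. The limit is a light ray. So the vertical segment from $x$ to $x+iR/\rho(x)$ has length $\arctan R+o(1)$ in $\hat P$, and $h=R+o(1)$ at its top.

Let $\omega$ be the harmonic measure in $\cH$ of a smaller concentric interval in $I$. Remove from $\cH$ the thin strip swept out by the vertical segments. On the two short sides of the strip, $\omega=o(1)$. As $h$ is positive and superharmonic, we get $h\ge\frac R2(\omega-o(1))$ outside the strip.

Consequently, the tops of the segments at the midpoints of the intervals $I$ can be joined by paths on which $h\ge cR$, with $c>0$ independent of $R$. By (a), they all lie near the same apex $e_j$. So each corresponding $A_k$ has distance less than $\pi/2+\delta$ from $e_j$, if $R$ is large. By (b), $k\in\{j,j+1\}$.

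\medskip
{\it The conformal type does not degenerate.} Otherwise there would be annuli, symmetric in the real axis and with modulus tending to infinity, that are free of ends and have at least two ends on each side. The mass of $|\mu|$ is bounded. So we can pass to subannuli on which it tends to 0, and choose $z$ so that they exhaust $\C\setminus\{0\}$. Two non-adjacent intervals are then visible. By the preceding two steps, we may assume that $\Lambda$ has a finite positive limit.

It follows that $\rho\to{\rm const}\cdot|z|^c$ for some real $c$, and that $Q\to0$. Normalize $F(1)=1$, using $SL(2,\R)$ on the left and $SU(2)$ on the right. The surfaces converge to a totally umbilic immersion of $\C\setminus\{0\}$, whose image lies in a horosphere. A flat plane has no closed geodesics, so $c\ne-1$. Hence some of the half circles $|z|={\rm const}$ are arbitrarily short in the limit. As in the case $\Lambda\to0$, this contradicts (b).

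\medskip
We may therefore choose $z$ so that the $p_j$ converge to distinct finite points. All $n\ge3$ intervals are visible, so again $\Lambda$ has a finite positive limit. Normalize $F=1$ at a fixed real point. Near it, $F$ and $\tau=F\sigma$ converge. Hence the residues $u_j$ converge. The limits of the $a_j$ lie in $(0,\frac14)$, so the limits of the $u_j$ are non-zero and the limit of $G$ is not constant. In the limit, $\im G<0$ and $h\ge0$ on $\cH$, and $B_k\in S^2$.

It remains to see that the limit of $\tau$ has no zeros. There is none in $\cH$, by Hurwitz's theorem applied to $\tau_2$. At a real zero $x_0$ of order $l\ge1$, integrating \eqref{ode} would give
$$h=c\,\im(z-x_0)^{2l+1}+O(|z-x_0|^{2l+2}),\qquad c>0 .$$
This takes negative values in $\cH$, which is impossible. The point $\infty$ is treated by a change of coordinate. So the limit data are admissible and closed. By continuity, their polygon is the limit polygon.

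\Stat{Lemma (compactness)}{The polygons of coplanar Alexandrov embedded $n$-noids form a closed subset of $\cP_n$.}

\subsection{Existence}

We still need one surface for each $n$. The cousins of the Jorge--Meeks surfaces \cite{UY} serve, and they are easily recovered here. Use the unit disc as a model both for $\cH$ and for its image under $G$. Put
$$G=\zeta^{n-1},\qquad Q=\frac{an^2\zeta^{n-2}}{(\zeta^n-1)^2},\qquad a=\frac{1-(1-\alpha)^2}4,\qquad 0<\alpha<1 .$$
The differential $Q\,d\zeta^2$ is positive along the unit circle, and $Q\,d\zeta^2/dG$ has double poles and the zeros required for $\tau\sqrt{dz}\ne0$. So these are admissible data, with all growths equal to $\alpha$.

The rotation of $\zeta$ by $2\pi/n$ preserves $Q\,d\zeta^2$ and rotates $G$ by $-2\pi/n$. Hence it multiplies $F$ on the left by an elliptic element of $SL(2,\R)$, and on the right by a constant matrix. Evaluation at $\zeta=0$ shows that the latter is conjugate to the inverse of the former. So the $B_k$ are permuted cyclically by a Lorentz rotation through the angle $2\pi/n$.

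Write $B_k=b+b_k$, with $b$ in the timelike plane fixed by this rotation and $b_k$ orthogonal to it. From $\langle B_k,B_k\rangle=1$ and $\langle B_k,B_{k+1}\rangle=\cos\pi\alpha$ we get
$$\langle b,b\rangle=1-\frac{1-\cos\pi\alpha}{1-\cos(2\pi/n)} .$$
For $\alpha<2/n$ this is positive, so the $B_k$ span a spacelike 3-space. A right factor in $SL(2,\C)$ moves them into $S^2$, and the data are closed.

Thus the polygons of $n$-noids form a non-empty, open and closed subset of the connected manifold $\cP_n$. So they fill $\cP_n$. By the polygon and triangulation lemmas, $\cP_n$ is then exactly the set of $n$-gons with sides shorter than $\pi$ and without hemispheres. Together with the uniqueness and deformation lemmas, this proves our main result.

\Stat{Theorem (classification)}{Let $n\ge3$. The map $f\mapsto P$ is a bijection from the congruence classes of coplanar Alexandrov embedded cmc-1 $n$-noids in $H^3$ onto the isometry classes of spherical $n$-gons that have all sides shorter than $\pi$ and contain no open hemisphere. The sides of $P$ are $\pi$ times the growths of the ends. The moduli space is a connected real analytic manifold of dimension $2n-3$, and the edge lengths of any triangulation of $P$ into small triangles are local coordinates.}

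\subsection{Monodromy and growths}

The deformation lemma also controls deformations that are not coplanar. The complex data $(p,\tau)$, modulo M\"obius transformations of $z$ and $SL(2,\C)$, form a complex manifold of dimension $3n-6$ near our surfaces. The monodromy of \eqref{ode} maps it holomorphically to the $SL(2,\C)$ character variety of $M$, which has the same dimension.

At real data the monodromy is generated by the matrices $M_k=B_k^{-1}B_{k+1}$. For closed data these describe rotations about the axes $A_k\times A_{k+1}$. The $A_k$ span $\R^3$, since three of them are the corners of a small triangle. So the monodromy is irreducible.

The kernel of the differential of the monodromy map at such data is invariant under complex conjugation, so it is spanned by real variations. For one of these we can arrange $\dot M_k=0$ by a right factor. Then $E=\dot B_kB_k^{-1}$ is trace free and independent of $k$, and $EX$ is hermitian for every trace free hermitian $X$. This forces $E=0$. So $\dot B=0$, and the variation is trivial. We obtain a counterpart of the nondegeneracy theorem for coplanar unduloids \cite{GKKRS}.

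\Stat{Theorem (monodromy)}{Near every coplanar Alexandrov embedded $n$-noid, the moduli space of all $n$-noids is a real analytic manifold of dimension $3n-6$. The conjugacy class of the $SU(2)$ monodromy gives local coordinates on it.}

Next we ask which growths $\alpha\in(0,1)^n$ occur. By a theorem of Biswas \cite{Bi} (cf.\ \cite{MP}), an irreducible $n$-tuple in $SU(2)$ with eigenvalues $e^{\pm i\pi\alpha_j}$ and product 1 can exist only if
\begin{equation}\label{growth}
\sum_{j\in K}(1-\alpha_j)+\sum_{j\notin K}\alpha_j>1\qquad\text{for all }K\subset\{1,\dots,n\}\text{ with }|K|\text{ odd}.
\end{equation}
Conversely, we show by the usual induction that \eqref{growth} gives a polygon in $\cP_n$ with sides $\pi\alpha_j$. For $n=3$ it is the condition for a small triangle.

For $n\ge4$ split $\alpha$ into $\alpha'=(\alpha_1,\alpha_2)$ and $\alpha''=(\alpha_3,\dots,\alpha_n)$. Let $o',e'$ be the minima of the left side of \eqref{growth} for $\alpha'$, over odd and even sets respectively, and define $o'',e''$ likewise. Then $(\alpha',t)$ satisfies \eqref{growth} exactly when $1-o'<t<e'$, and similarly for $(t,\alpha'')$.

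All four minima are positive. We have $o'+e'>1$ and $o''+e''>1$, since an odd and an even set differ in at least one index and each group has at least two entries. And \eqref{growth} for $\alpha$ says that $o'+e''>1$ and $o''+e'>1$. So there is a common value $t\in(0,1)$. Gluing the triangle and the $(n-1)$-gon along their sides of length $\pi t$ completes the induction.

\Stat{Theorem (growths)}{A vector $\alpha\in(0,1)^n$ is the vector of growths of a cmc-1 $n$-noid with irreducible monodromy if and only if it satisfies \eqref{growth}. The $n$-noid can then be chosen coplanar and Alexandrov embedded.}

\noindent
What this means for the total curvature is shown by a last

\subsection{Example:}

let all growths be equal to $\alpha$. The regular polygons, which belong to the cousins of the Jorge--Meeks surfaces, require $\alpha<2/n$. But \eqref{growth} holds for every $\alpha\in(0,1)$ if $n$ is even, and for every $\alpha<1-1/n$ if $n$ is odd. For $n=4$, one may glue two isosceles triangles with legs $\pi\alpha$ along any base shorter than $2\pi\min(\alpha,1-\alpha)$.

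The total absolute curvature is the mass of the smooth part of $\mu$, namely $2\pi(2n-2-n\alpha)$. So it takes every value in the interval
$$\big(2\pi(n-2),\,4\pi(n-1)\big)\ \text{ for even }n,\qquad \big(2\pi(n-1),\,4\pi(n-1)\big)\ \text{ for odd }n .$$
The left end points are the known lower bounds for complete cmc-1 surfaces of genus zero with $n$ ends: the Cohn-Vossen bound \cite{UY}, and its improvement for odd $n$ by Rossman, Umehara and Yamada \cite{RUY2}. Both are therefore sharp for every $n\ge3$, even among Alexandrov embedded surfaces.

\end{document}
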